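\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}\newcommand{\fG}{\mathfrak G}\newcommand{\iw}{\mathfrak i}
\newcommand{\bI}{\mathbf I}\newcommand{\bP}{\mathbf P}
\newcommand{\bbG}{\mathbb G}\newcommand{\bbA}{\mathbb A}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sL}{\mathsf L}
\newcommand{\ga}{\gamma}\newcommand{\la}{\lambda}\newcommand{\Fb}{\overline F}
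\newcommand{\val}{\operatorname{val}}\newcommand{\df}{\operatorname{def}}
\newcommand{\Art}{\operatorname{Art}}\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}\newcommand{\Fl}{\mathrm{Fl}}

\title{Witt vector affine Springer fibers of arbitrary conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Chi's dimension formulae for Witt vector affine Springer fibers from regular semisimple elements to all elements of the group and of the Lie algebra, in every good residue characteristic. The fibers become infinite dimensional, and we compute their exact dimension modulo the loop group of the centralizer. For semisimple elements we also prove equi-dimensionality, treat all parahoric levels, and find a new term given by a Swan conductor. We show that the general formula fails at bad primes.
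\end{abstract}
\maketitle

\section{Introduction}
\subsection{General motivation}
By Steinberg's formula, the Springer fiber of an element $x$ of a reductive group or Lie algebra has dimension $\frac12(\dim G_x-\operatorname{rk}G)$. This holds for every $x$. The affine counterpart, conjectured by Kazhdan and Lusztig \cite{KL} and proved by Bezrukavnikov \cite{Be}, covers only regular semisimple elements, since the other affine Springer fibers are infinite dimensional. We remove this restriction in mixed characteristic.

Let $F$ be a complete discretely valued field of characteristic $0$ with algebraically closed residue field $k$ of characteristic $p>0$. Let $G$ be a connected reductive $F$-group of $F$-rank $r$. Let $\bI$ be an Iwahori subgroup, with Lie algebra $\iw$ and normalizer $\widetilde\bI$. The Witt vector affine Springer fiber of $\ga\in\fg(F)$, resp.\ $\ga\in G(F)$, is
\[Y_\ga=\{g\in LG/\bI\mid \Ad(g)^{-1}\ga\in\iw\},\quad\text{resp.}\quad Y_\ga=\{g\in LG/\bI\mid g^{-1}\ga g\in\widetilde\bI\}.\]
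Put $H=G_\ga^\circ$. Suppose that $G$ is essentially tamely ramified and $p$ is good. For regular semisimple $\ga$ with $Y_\ga\neq\varnothing$, Chi \cite{Chi} proved that $Y_\ga$ is equi-dimensional and
\begin{equation}\label{eq:chi}
\dim Y_\ga=\tfrac12\bigl(d(\ga)+\df(\ga)+\Art(G)-\Art(H)\bigr).
\end{equation}
Here $d(\ga)$ is the discriminant valuation, $\Art$ is the Artin conductor of a maximally split maximal torus, and $\df(\ga)$ is the defect of the Kottwitz invariant (zero in the Lie algebra case).

Orbital integrals converge for all $\ga$ \cite{Rao}, and they count points of $[LH\backslash Y_\ga]$. So one may ask for the dimension of this quotient. We denote it by $\dim_HY_\ga$ (Definition \ref{def:dim}). Like an orbital integral it depends on a Haar measure on $H$, and we use the one determined by the natural bilinear form on the conjugacy class.

The reductions in \cite[\S\S6--8]{Chi} bring every group considered there to one of three kinds: $\mathrm{GL}_n$ with $p$ arbitrary, a unitary group with $p\ne2$, or a tame absolutely simple adjoint group of another type with $p$ good. We call these groups \emph{basic}.

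\subsection{The formulae for the Lie algebra and for the group}
\begin{thm}[special case of Theorem \ref{thm:main}]
Let $G$ be basic. For every bounded $\ga\in\fg(F)$ we have
\[\dim_HY_\ga=\tfrac12(\dim G_\ga-r).\]
For every $\ga\in G(F)$ that is bounded mod center we have
\[\dim_HY_\ga=\tfrac12(\dim G_\ga-r+\df(\ga)).\]
\end{thm}
The element $\ga$ need be neither regular nor semisimple, and its centralizer may be wildly ramified. The hypothesis on $p$ cannot be dropped. At a bad prime the first formula survives as an upper bound for split groups, but it fails for infinitely many nilpotent classes (Theorem \ref{thm:bad}).

\subsection{Semisimple elements}
If $\ga$ is semisimple, let $\bI_H$ be an Iwahori subgroup of $H(F)$. The number $\dim_HY_\ga+\dim\bI_H$ does not depend on the Haar measure. It is the dimension of $Y_\ga$ relative to the affine flag variety of $H$, and it equals $\dim Y_\ga$ when $H$ is a torus.

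\begin{thm}[special case of Theorem \ref{thm:main} and Corollary \ref{cor:ss}]
Let $G$ be basic and let $\ga$ be a semisimple element of $\fg(F)$ or $G(F)$ with $Y_\ga\ne\varnothing$. Every nonempty open subset $U\subset Y_\ga$ satisfies
\[\dim_HU+\dim\bI_H=\tfrac12\bigl(d(\ga)+\df(\ga)+\Art(G)-\Art(H)-\Sw_\ga\bigr),\]
where $\Sw_\ga$ is the Swan conductor of the permutation representation of $\mathrm{Gal}(\Fb/F)$ on the absolute roots of the quasi-split group $H$.
\end{thm}
For regular semisimple $\ga$ this is \eqref{eq:chi}, which we do not use. We also obtain a formula at every parahoric level. We do not know whether equi-dimensionality holds for non-semisimple $\ga$.

The proof has three parts. For the lower bound we find a point of the building at which the reduction of $\ga$ has a centralizer of the same dimension as $G_\ga$. Such points replace the regular locus of \cite{Chi}. For the upper bound we show that the bilinear form on the conjugacy class is divisible by a uniformizer on the relevant smooth models. This stands in for the isotropy of orbital varieties, which has no direct meaning for perfect schemes. For equi-dimensionality we prove a principal ideal theorem on $[LH\backslash Y_\ga]$ and then follow \cite[\S4]{KL}.

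\subsection{Related works in the literature}
Besides \cite{Chi}, the closest work is that of Tsai \cite{Ts}. For split groups in large equal characteristic, he normalizes orbital integrals by the symplectic form, reads Bezrukavnikov's theorem as an affine form of Steinberg's, and proves its analogue for nilpotent orbital integrals. Our normalization follows his. Other developments in mixed characteristic are \cite{BI,NV}.

Section \ref{sec:conj} builds on Katsylo's theorem on sheets \cite{Ka} and on Premet's use of optimal cocharacters \cite{Pr}. Related results on integral points of conjugacy classes are in \cite{De,Mc} for nilpotent elements, in \cite{AFV} for regular elements, and in \cite{Co}. The classical isotropy statement is in \cite[\S3.3]{CG}.

\subsection{Organization of the article}
In \S\ref{sec:groups} we fix the hypotheses, and in \S\ref{sec:conj} we construct the points of the building mentioned above. In \S\ref{sec:basic} we define $\dim_H$ and state the main theorems. The dimension formula is proved in \S\ref{sec:dim} and equi-dimensionality in \S\ref{sec:equi}.

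\subsection{Notations and conventions}
Let $\cO$ be the valuation ring of $F$ and $\varpi$ a uniformizer, with $\val\varpi=1$. Let $\overline\cO\supset\fm$ be the valuation ring of $\Fb$ and its maximal ideal. By Steinberg's theorem, torsors under connected linear groups over finite extensions of $F$ are trivial. Loop spaces are perfect ind-schemes over $k$, and $\Fl_\bP=LG/\bP$ is ind-projective \cite{BS}.

For $x$ in $\fg$ or $G$ we write $g\cdot x$ for its conjugate. We define $D_x\in\operatorname{End}(\fg)$ by
\[D_x\xi=[\xi,x]\quad(x\in\fg),\qquad D_x\xi=\xi-\Ad(x)\xi\quad(x\in G).\]
Tangent vectors to $G$ are right-translated to $1$, so $D_x\fg$ is the tangent space to the class of $x$. For semisimple $\ga$ we put $d(\ga)=\val\det(D_\ga\mid\fg/\fh)$.

\section{Reductive groups over local fields}\label{sec:groups}
\subsection{Conditions on the group}\label{sec:cond}
From now on $G$ is tamely ramified and carries a \emph{perfect form}. By this we mean an invariant symmetric bilinear form $\langle\ ,\ \rangle$ on $\fg$, defined over $F$, which is perfect on the Lie algebra of a reductive $\overline\cO$-model of $G$.

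We call $G$ \emph{standard} if moreover, for every set $\Psi$ of absolute roots, the groups $X^*/\mathbb Z\Psi$ and $X_*/\mathbb Z\Psi^\vee$ have no $p$-torsion. Equivalently, $p$ is good and prime to the orders of $\pi_0(Z_G)$ and $\pi_1(G^{\rm der})$. Centralizers in the special fiber of a reductive model are then smooth \cite{Her}. The following \emph{basic} groups are standard:
\begin{itemize}
\item[(a)] $\mathrm{GL}_n$, for any $p$;
\item[(b)] a ramified unitary group $\mathrm U_n$, for $p\neq2$;
\item[(c)] a tame absolutely simple adjoint group not of type A, for good $p$.
\end{itemize}
In each case a central cover $\widetilde G$ of degree prime to $p$ has an $F$-representation $\rho$ with perfect trace form. One takes the natural representation of a classical group, and the adjoint representation of an exceptional or trialitarian group \cite[\S4.3]{Chi}.

Let $\bI^+$ be the pro-unipotent radical of $\bI$. Then $\sA=\bI/\bI^+$ is a torus of dimension $r$. For $\ga\in G(F)$, let $\tau\in\widetilde\bI$ have the same Kottwitz invariant as $\ga$. Every conjugate of $\ga$ in $\widetilde\bI$ lies in $\bI\tau$, and $\df(\ga)=\dim(1-\tau)\sA$. For basic groups we have
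\begin{equation}\label{eq:def}
\df(\ga)=\operatorname{rank}(1-\tau\mid\Lie\sA),
\end{equation}
because $\tau$ acts on $X_*(\sA)$ by permuting a basis in case (a), and with order prime to $p$ otherwise. For $\ga\in\fg(F)$ we set $\tau=1$.

\subsection{Points of the building}
Let $y$ be a rational point of the reduced building of $G$. Let $\bP_y\supset\bP_y^+$ be its parahoric subgroup and pro-unipotent radical, $\fp_y\supset\fp_y^+$ their Lie algebras, and $\sL_y=\bP_y/\bP_y^+$.

The point $y$ becomes hyperspecial over a finite extension, so it defines a reductive $\overline\cO$-model $\bbG_y$. Its Lie algebra $\fG_y$ is the unit ball of the Moy--Prasad norm $|\cdot|_y$ on $\fg(\Fb)$. Elements of $\fG_y$ or $\bbG_y(\overline\cO)$ are called \emph{integral at $y$}, and a bar denotes their reduction mod $\fm$. We use three standard facts on tame descent \cite[Ch.~12--13]{KP}.
\begin{itemize}
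\item For a finite tame extension $E/F$, the building of $G$ is the Galois fixed locus in that of $G_E$.
\item We have $\fp_y=\fg(F)\cap\fG_y$ and $\fp_y^+=\fg(F)\cap\fm\fG_y$. Elements of $\bP_y^+$ reduce to $1$ in $\bbG_y$.
\item The norm $|\cdot|_y$ is the scalar extension of its restriction to $\fg(F)$.
\end{itemize}
Every subspace of a finite dimensional normed $F$-space has an orthogonal complement. Hence subspace, quotient and dual norms commute with scalar extension. In particular $|\cdot|_y$ is self-dual on $\fg(F)$, so
\begin{equation}\label{eq:dual}
\fp_y^+=\{\xi\in\fg(F)\mid\langle\xi,\fp_y\rangle\subset\varpi\cO\}.
\end{equation}

\section{Conjugacy classes and their reductions}\label{sec:conj}
An element of $\fg(\Fb)$ is \emph{bounded} if its semisimple part is conjugate into $X_*(T)\otimes\overline\cO$ for a maximal torus $T$. Borrowing a term from \cite{Co}, we call an element $x$ of $\fg(\Fb)$ or $G(\Fb)$ \emph{pure at $y$} if it is integral at $y$ and $D_{\bar x}$ has the same rank as $D_x$. The rank can never increase under reduction.

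\subsection{Rational points on Slodowy slices}
Given an $\mathfrak{sl}_2$-triple $(e,h,f)$, let $\la$ be its cocharacter and $\fg=\bigoplus\fg(i)$ the resulting grading. Put $t*x=t^2\Ad(\la(t))^{-1}x$. As $t\to0$, this action contracts $e+\fg(\le0)$ to $e$.

\begin{lem}\label{lem:katsylo}
For every $\ga\in\fg(F)$ there is a triple $(e,h,f)$ in $\fg(F)$, possibly zero, with $\ga\in e+\fg_f$ and $\dim G_e=\dim G_\ga$.
\end{lem}
\begin{proof}
We show that over $\Fb$ such triples form one orbit under the connected group $H$. This orbit is defined over $F$, so it has an $F$-point by Springer's theorem on homogeneous spaces over fields of dimension $\le1$ \cite[III.2.4]{Se}.

Let $\ga=s+n$ be the Jordan decomposition. Put $L=G_s$ and $d=\dim G/H$, and choose a parabolic subgroup $P=LU$. Let $\nu:N\to\mathfrak l$ be the normalization of $\overline{L\cdot n}$ in the function field of $L/H$. Right translation by a Jacobson--Morozov cocharacter of $n$ gives a $\bbG_m$-action on $N$ which commutes with $L$ and satisfies $\nu(tq)=t^2\nu(q)$. Define
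\[\cZ=G\times^P\{(a,q,x)\in\bbA^1\times N\times\Lie P\mid x\in as+\nu(q)+\fu\},\]
and let $m:\cZ\to\fg$ send $[g,(a,q,x)]$ to $g\cdot x$. The map $(a,m):\cZ\to\bbA^1\times\fg$ is proper. Each fiber $\cZ_a$ is irreducible of dimension $d$.

For $a\neq0$ we have $\cZ_a=G\times^LN$, with open orbit $G/H$. By \cite{LS}, $m(\cZ_0)$ is the closure of a nilpotent orbit $G\cdot e$ of dimension $d$. So every $\cZ_a$ has an open orbit, which consists of the points whose image in $\fg$ has an orbit of dimension $\ge d$. Locally $\cZ\to\bbA^1$ is a product, so it is smooth along these open orbits.

Complete $e$ to a triple, with centralizer $C$. Put $S=e+\fg_f$ and $\Sigma=m^{-1}(S)$. The slice $S$ has codimension $d$ and is transverse to all orbits. Hence $\Sigma\to\bbA^1$ is \'etale. The fiber $\Sigma_0$ lies over $e$ and is a finite $G_e$-orbit, so it is a $C$-orbit. The action $*$ lifts to $\Sigma$ by
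\[t*[g,(a,q,x)]=[\la(t)^{-1}g,(t^2a,tq,t^2x)].\]
The image of $\Sigma$ in $\bbA^1$ is open, invariant and contains $0$, so $\Sigma_1\ne\varnothing$.

By properness, letting $t\to0$ defines a $C$-equivariant map $\Sigma_1\to\Sigma_0$. It is injective, since two lifts of $t\mapsto t^2$ to the separated \'etale scheme $\Sigma$ coincide if they agree at $0$. Therefore $\Sigma_1=\{gH\mid g\cdot\ga\in S\}$ is one $C$-orbit. Equivalently, the conjugates of $(e,h,f)$ whose slice contains $\ga$ form one $H$-orbit.

Finally let $(e',h',f')$ be any triple over $\Fb$ as in the statement. Contracting its slice shows that $(0,e')$ lies in the closed set $(a,m)(\cZ)$. So $e'\in\overline{G\cdot e}$, and $e'$ is conjugate to $e$ by dimension. The two triples are then conjugate.
\end{proof}

\subsection{Pure points in the Lie algebra}
For a triple over $F$, let $M=Z_G(\la)$. Let $\mathcal B_M$ be the union of the apartments of the maximal split tori of $M$. It is stable under translation by $\mathbb R\la$, and $\la$ extends to $\bbG_y$ for rational $y\in\mathcal B_M$.

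\begin{lem}\label{lem:nilp}
If $G$ is standard, then $e$ is pure at some rational point of $\mathcal B_M$.
\end{lem}
\begin{proof}
Assume $e\ne0$. Consider the homogeneous polynomial
\[\Delta(x)=\prod_{i>0}\det\bigl(\ad(x)^i:\fg(-i)\to\fg(i)\bigr)^i\qquad(x\in\fg(2)),\]
scaled so that $\Delta(e)=1$. It is semi-invariant under $M$, with character $\chi=\sum_\alpha\langle\alpha,\la\rangle\alpha$. Its nonvanishing locus is the open orbit $M\cdot e$.

The stabilizer $C$ of $e$ in $M$ has a component group of order prime to $p$. Indeed, an element of order $p$ in $\pi_0(C)$ would lift to some $t\in C$ of $p$-power order. Since $G$ is standard, $t$ lies in the connected center of $G_t^\circ$. This torus centralizes the triple, so $t\in C^\circ$, a contradiction. It follows that a $C$-torsor has a rational component, and hence a point, over an extension of degree prime to $p$.

Let $E/F$ be a tame extension splitting $M$. Let $\Omega\subset\mathcal B_{M_E}$ be the set of $y$ with $|e|_y\le1$ and $|\Delta|_y\le1$, where the second norm is the Gauss norm. We claim that $\Omega\ne\varnothing$ after a further tame extension. Take a hyperspecial $y_0\in\mathcal B_{M_E}$. As $k$ is infinite, there is $e_0\in\fg(2)(E)$ with $|e_0|_{y_0}\le1$ and $|\Delta(e_0)|=|\Delta|_{y_0}$. After a tame extension we have $e=m\cdot e_0$ with $m\in M(E)$, and then $my_0\in\Omega$.

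The set $\Omega$ meets each apartment of $M_E$ in a rational polyhedron, so it is closed and convex. It is also Galois stable, so it contains a Galois fixed point $y$. We may take $y$ rational, since all the conditions on a facet are rational and linear.

At $y$ we have $\bar\Delta(\bar e)=1$, so $\bar e$ is semistable for $(\ker\chi)^\circ$. By the Kirwan--Ness criterion \cite[\S3.2]{CP}, $\la$ is an optimal cocharacter for $\bar e$. By Kempf's theorem, the centralizer of $\bar e$ lies in the parabolic subgroup of $\la$. This centralizer is smooth, so $\ad\bar e$ is injective in negative degrees. Dually, it is surjective onto positive degrees. Its rank is therefore $\dim\fg(<0)+\dim\fg(\ge2)$, which is the rank of $\ad e$.
\end{proof}

\begin{prop}\label{prop:pureLie}
Let $G$ be standard. Let $\ga\in\fg(F)$ and $c\in\Fb^\times$ be such that $c\ga$ is bounded. Then $c\ga$ is pure at some rational point of the building of $G$.
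\end{prop}
\begin{proof}
Take the triple of Lemma \ref{lem:katsylo} and the point $y$ of Lemma \ref{lem:nilp}. Let $d$ be the common rank of $\ad\ga$, $\ad e$ and $\ad\bar e$. Choose a graded complement $\fv\subset\fg(\le0)$ to $[e,\fg]$, defined over $F$ and orthogonal for $|\cdot|_y$. Since $e$ is pure, $\bar\fv$ is a complement to the image of $\ad\bar e$.

By the implicit function theorem, $G(F)\cdot(e+\fv)$ is a neighborhood of $e$. It is stable under $*$, and $t*\ga\to e$. After conjugation we may thus assume $\ga\in e+\fv$.

We claim that every bounded $x\in e+\fv_{\Fb}$ with $\operatorname{rank}\ad x=d$ is pure at $y$. Suppose $x$ is not integral. For a suitable $t\in\fm$, the element $x'=t*x$ is integral and $\bar x'\neq\bar e$. As $x'$ is conjugate to $t^2x$, its reduction is nilpotent, with an orbit of dimension $\le d$. Nilpotent orbits are stable under scaling, so this orbit contains the curve $k^\times*\bar x'$. Its closure contains $\bar e$, so it is the orbit of $\bar e$. But $\bar e$ is an isolated point of the intersection of its orbit with $\bar e+\bar\fv$, because the tangent spaces are complementary. This is a contradiction.

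So $x$ is integral. Contracting $\bar x$ to $\bar e$ gives $\operatorname{rank}\ad\bar x\ge d$, which proves the claim. Apply it to $x=t*\ga$ with $t^2=c$. We find that $c\ga$ is pure at $\la(t)y$, a rational point of $\mathcal B_M$.
\end{proof}

\subsection{Pure points in the group}
\begin{prop}\label{prop:puregroup}
Let $G$ be basic and let $\ga\in G(F)$ be bounded mod center. There is a central $c\in G(\Fb)$ such that $c\ga$ is pure at some rational point of the building of $G$.
\end{prop}
\begin{proof}
In case (a), choose $c$ so that the eigenvalues of $c\ga$ are units, and apply Proposition \ref{prop:pureLie} to the matrix $\ga$. An integral matrix with unit determinant is invertible, and the two versions of $D_x$ have the same kernel.

In cases (b) and (c), $\ga$ is bounded. Let $\ga=su$ be its topological Jordan decomposition \cite{Spi}. Thus $s$ is semisimple with Teichm\"uller eigenvalues and $u$ is topologically unipotent. The group $G'=G_s^\circ$ is tame \cite[\S3.3]{Chi}, hence standard.

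Lift $u$ to the unique topologically unipotent element of $\widetilde G(F)$ above it, and let $\Phi:\widetilde G\to\fg$ be the quasi-logarithm attached to $\rho$. We use the following facts from \cite[Prop.~1.8.16]{KV} and \cite[\S4.3]{Chi}, applied over large finite extensions. The map $\Phi$ is equivariant and extends to the reductive model at each point $y$. It is a bijection from topologically unipotent to topologically nilpotent elements, and this bijection and its inverse preserve integrality at $y$. Consequently $X=\Phi(u)$ is a bounded element of $\fg'(F)$ with $G_X=G_u$. Hence $\dim\fg'_X=\dim G_\ga$.

By Proposition \ref{prop:pureLie}, $X$ is pure at a rational point $y'$ of the building of $G'$. It lies in the apartment of a tame maximal torus $T'\subset G'$. Over a tame splitting field, the apartment of $T'$ for $G$ maps onto its apartment for $G'$. Averaging gives a Galois fixed rational point $y$ above $y'$.

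Now $s$ and $X$ are integral at $y$, so $u$ is too, and $\bar\ga=\bar s\bar u$ is a Jordan decomposition. The fixed space of $\bar s$ is the reduction of $\fG'_{y'}$. A vector fixed by $\bar u$ commutes with $\bar X=\Phi(\bar u)$. Therefore $\dim\ker D_{\bar\ga}\le\dim\fg'_X=\dim G_\ga$.
\end{proof}

\section{Affine Springer fibers modulo the centralizer}\label{sec:basic}
\subsection{Dimension of cylinders}
We need the notion of dimension that underlies motivic integration \cite{CNS}. Let $V$ be a smooth $F$-variety of dimension $d$ with a \emph{density}, that is, a nowhere vanishing section $\mu$ of $(\Omega^d_V)^{\otimes2}$. For a lattice $\Lambda$ in a tangent space, with basis $(v_i)$, put
\[\dim\Lambda=-\tfrac12\val\mu\bigl((v_1\wedge\dots\wedge v_d)^{\otimes2}\bigr).\]
A nondegenerate bilinear form $\beta$ has the density $\det\beta$. For this density
\begin{equation}\label{eq:lattice}
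\beta(\Lambda',\Lambda)\subset\varpi\cO\ \Longrightarrow\ \dim\Lambda'+\dim\Lambda\le-d,
\end{equation}
with equality if the pairing into $\varpi\cO$ is perfect.

A \emph{chart} is a smooth affine $\cO$-scheme $\cX$ with connected special fiber, together with an open immersion $\cX_F\to V$. The number $\dim T_a\cX$ does not depend on $a\in\cX(\cO)$. Let $A\subset\cX(\cO)$ be the preimage of a constructible subset $A_n$ of the Greenberg variety $\cX(\cO/\varpi^n)$. We put
\[\dim A=\dim A_n-nd+\dim T_a\cX.\]
A \emph{cylinder} is a finite union of such sets, and its dimension is the maximum of theirs.

By N\'eron smoothening \cite[\S3.1]{BLR}, a bounded subset $A\subset V(F)$ is covered by finitely many charts. Suppose a morphism $V\to\mathcal Y_F$ sends $A$ into $\mathcal Y(\cO)$, with $\mathcal Y$ affine of finite type. Smoothening the closure of its graph, we may choose the charts so that the morphism extends to them.

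\begin{lem}\label{lem:fubini}
The dimension of a cylinder is well defined. Let $f:V'\to V$ be a smooth morphism of varieties with densities, give its fibers the quotient densities, and let $A\subset V'(F)$ be a cylinder. Then the fibers $A_x$ are cylinders. The sets $C_j=\{x\in f(A)\mid\dim A_x=j\}$ are cylinders, almost all empty, and $\dim A=\max_j(\dim C_j+j)$.
\end{lem}
\begin{proof}
First let $f$ be \'etale and compatible with the densities. After subdividing, $f$ comes from a morphism of charts whose Jacobian has constant valuation $e$ on $A$. Let $n$ be large, $a\in A$ and $x\equiv f(a)$ mod $\varpi^n$. By Hensel's lemma, $x$ has a unique preimage congruent to $a$ mod $\varpi^{n-e}$. So $f(A)$ is a cylinder. Moreover the fibers of $A_n\to f(A)_n$ are finite unions of copies of $\ker(df\bmod\varpi^n)$, which has dimension $e$. Hence $\dim A=\dim f(A)$. The case $f=\mathrm{id}$ gives the first assertion.

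In general, subdivide $A$ so that along each piece some coordinate functions complete $f$ to an \'etale map to $V\times\bbA^m$, and the ratio of the densities has constant valuation. This reduces us to the projection $V\times\bbA^m\to V$. There the assertion is the theorem on fiber dimension at a finite level.
\end{proof}

\subsection{The setup}
Put $V=G/H$ and $d=\dim V$, and write $x=g\cdot\ga$ for the element attached to a point $gH$. On the tangent space $D_x\fg$ define
\begin{equation}\label{eq:beta}
\beta(D_x\xi,v)=\langle\xi,v\rangle,\qquad\text{equivalently}\qquad\beta(v,D_x\xi)=-\langle\sigma_xv,\xi\rangle.
\end{equation}
Here $\sigma_x=1$ for $x\in\fg$, and $\sigma_x=\Ad(x)^{-1}$ for $x\in G$. The form $\beta$ is invariant and nondegenerate. In the Lie algebra case it is the Kirillov--Kostant form up to sign. In the group case it is the classical Wall form of the isometry $\Ad(x)$.

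We give $G$ the density of $\langle\ ,\ \rangle$, $V$ the density of $\beta$, and $H$ the quotient density, which is bi-invariant. By \eqref{eq:dual} and \eqref{eq:lattice},
\begin{equation}\label{eq:I}
\dim\bI=\dim\iw=\tfrac12(r-\dim G).
\end{equation}

Let $\bP$ be a parahoric subgroup and $Z\subset\Fl_\bP$ a quasi-compact constructible subset. Its preimage $\widehat Z\subset G(F)$ is a cylinder of dimension $\dim Z+\dim\bP$. To see this, apply Lemma \ref{lem:fubini} to the maps $\bP\times\bP\to\bP w\bP$. Define $\phi:G\to V$ by $\phi(g)=g^{-1}H$.

\begin{defn}\label{def:dim}
Put $\delta(Z)=\dim\phi(\widehat Z)-\dim\bP$. For a locally closed $X\subset\Fl_\bP$, let $\dim_HX$ be the supremum of $\delta(Z)$ over all quasi-compact constructible $Z\subset X$.
\end{defn}
The number $\delta(Z)$ depends only on $H(F)Z$ and increases with it. The fibers of $\phi$ on $\widehat Z$ are translates of the sets $T_z=\{h\in H(F)\mid hz\in Z\}$. So Lemma \ref{lem:fubini} gives
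\begin{equation}\label{eq:transp}
\dim Z-\max_{z\in Z}\dim T_z\ \le\ \delta(Z)\ \le\ \dim Z-\min_{z\in Z}\dim T_z,
\end{equation}
as one expects of the image of $Z$ in a quotient stack. If $H$ is a torus and $Z$ is $\bI_H$-stable, each $T_z$ is a finite union of cosets of $\bI_H$. In that case $\dim_HY_\ga+\dim\bI_H=\dim Y_\ga$.

\subsection{The main theorems}
For $\bP\supset\bI$, define $X_{\bP,\ga}\subset\Fl_\bP$ like $Y_\ga$, using the Lie algebra or the normalizer of $\bP$. If it is nonempty, $Y_\ga$ maps onto it. The fibers are Springer fibers of $\bP/\bP^+$, possibly twisted. Let $b_\bP(\ga)$ be the least dimension of a fiber.

\begin{thm}\label{thm:main}
Let $G$ be standard and $\ga\in\fg(F)$ bounded, or let $G$ be basic and $\ga\in G(F)$ bounded mod center. Put $\delta_\ga=\frac12(\dim G_\ga-r+\df(\ga))$.
\begin{enumerate}
\item We have $\dim_HY_\ga=\delta_\ga$.
\item If $\ga$ is semisimple, then $\dim_HU=\delta_\ga$ for every nonempty open $U\subset Y_\ga$.
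\item If $X_{\bP,\ga}\neq\varnothing$, then $\dim_HX_{\bP,\ga}\le\delta_\ga-b_\bP(\ga)$, with equality for semisimple $\ga$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:bad}
Let $G$ be split with a perfect form, and let $p$ be arbitrary. Then $\dim_HY_\ga\le\delta_\ga$ for all $\ga\in\fg(F)$. If $G_{\rm ad}$ is simple and $p$ is bad, the inequality is strict for infinitely many $G(F)$-classes of nilpotent elements.
\end{thm}
This applies for instance to $\mathrm E_8$ with $p=2,3,5$. We first deduce the formula for semisimple elements.

\begin{cor}\label{cor:ss}
If $\ga$ is semisimple in Theorem \ref{thm:main}, then
\[\dim_HY_\ga+\dim\bI_H=\tfrac12\bigl(d(\ga)+\df(\ga)+\Art(G)-\Art(H)-\Sw_\ga\bigr).\]
\end{cor}
\begin{proof}
Let $\ell$ be the valuation of the determinant of $\langle\ ,\ \rangle$ on $\Lie\bI_H$. Since $\fg=\fh\oplus D_\ga\fg$ orthogonally, we have $\dim\bI_H=\frac12(d(\ga)-\ell)$. Also $\Art(G)=\operatorname{rk}G-r$, as $G$ is tame. So it suffices to show that
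\[\ell=\Art(H)+(\dim H-\operatorname{rk}G)+\Sw_\ga.\]
The lattice $\Lie\bI_H$ is the orthogonal sum of a toral part and of lattices $N_a$, one for each pair $\pm a$ of non-divisible relative roots. The toral part contributes $\Art(H)$, by the theorem of Chai and Yu \cite{CY} in the form given in \cite[\S3.4]{Chi}.

The lattice $N_a$ is the root part of an Iwahori algebra of $\mathrm{SL}_2$ or $\mathrm{SU}_3$ over a finite extension $F_a$. It has rank $m=2$ or $6$ over the integers of $F_a$. The group $\mathrm{SU}_3$ is tame over $F_a$, because for $p=2$ the adjoint group of $H$ is a product of Weil restrictions of groups $\mathrm{PGL}_j$.

On $N_a$ our form is the trace of an $F_a$-bilinear form which is perfect on the root spaces of a reductive model. As in \eqref{eq:dual}, that form pairs $N_a$ perfectly with itself into the maximal ideal. Hence $N_a$ contributes
\[m\bigl(1+\val\mathrm{Disc}_{F_a/F}\bigr)=m[F_a:F]+m\Sw(\mathrm{Ind}_{F_a}^F1).\]
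The absolute roots in $N_a$ form a Galois set induced from a tame one with $m$ elements. So the two summands are their number and their Swan conductor.
\end{proof}

\begin{ex}
Let $p=2$, $v=\val2$ and $E=F(\sqrt\varpi)$. Let $\ga\in\mathrm{GL}_4(F)$ be the scalar $\sqrt\varpi$ of $H(F)=\mathrm{GL}_2(E)$. Then $Y_\ga$ is the affine flag variety of $H$, so the relative dimension is $0$. Here $d(\ga)=8v$, $\df(\ga)=2$, $\Art(H)=4v+2$ and $\Sw_\ga=4v$. Without the Swan conductor, the formula would give $2v$.
\end{ex}

\section{Dimension of affine Springer fibers}\label{sec:dim}
\subsection{Integrality of the bilinear form}
\begin{prop}\label{prop:isotropy}
In the group case assume that $p$ is good; in the Lie algebra case $p$ is arbitrary. Let $y$ be a rational point and $\cX$ a chart of $V$. Suppose that the elements $x(a)$, $a\in\cX(\cO)$, are integral at $y$ and all have the same reduction. In the group case we allow multiplication by a fixed central element of $G(\Fb)$. Then for every $a\in\cX(\cO)$,
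\[T_a\cX\subset\fp_y^+\qquad\text{and}\qquad\beta(T_a\cX,T_a\cX)\subset\varpi\cO.\]
\end{prop}
\begin{proof}
We work over a sufficiently large finite extension $E$, over whose integers $\bbG=\bbG_y$ is defined. A central factor changes neither $D_x$ nor $\beta$, so we absorb it. We may replace $\ga$ by one of the $x(a)$.

Since $\cX(\cO)\to\cX(k)$ is onto, a function on $\cX_E$ that is integral on $\cX(\cO)$ is regular on $\cX_{\cO_E}$. So $x$ extends to a morphism from $\cX_{\cO_E}$ to $\Lie\bbG$ or $\bbG$, with constant reduction $\bar\ga$. Its derivatives vanish mod $\fm$, which gives the first assertion.

Let $R$ be the strict henselization of $\cX_{\cO_E}$ at the generic point of the special fiber. Let $K=\Frac R$, and let $\eta\in V(K)$ be the tautological point. Below, $x$ means $x(\eta)$.

\emph{Step 1: descent to a subgroup.} In the Lie algebra case put $\bbG'=\bbG$, $g_1=1$ and $\ga_1=\ga$. In the group case choose a closed embedding $\bbG\subset\mathrm{GL}(W)$. Let $\Gamma\subset k^\times$ be generated by the eigenvalues of $\bar\ga$, and let $\mathcal D$ be the diagonalizable group with character group $\Gamma$.

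Factor the common characteristic polynomial of $x$ and $\ga$ according to the residues of its roots. This gives two $\Gamma$-gradings of $W_R$, hence homomorphisms $\psi_x,\psi_\ga:\mathcal D_R\to\mathrm{GL}(W_R)$. Geometrically, their generic fibers factor through maximal tori of $G$ containing the semisimple parts of $x$ and $\ga$. By flatness they factor through $\bbG_R$. They have the same reduction, and their transporter is smooth \cite[XI.5]{SGA3}. So $\psi_x=g_1\cdot\psi_\ga$ for some $g_1\in\bbG(R)$ with $\bar g_1=1$.

Let $\bbG'$ be the connected centralizer of $\psi_\ga$. It is reductive. Its special fiber is the connected centralizer of the semisimple part of $\bar\ga$, and so contains $\bar\ga$. The point $g_1^{-1}\eta$ lies in $Z_G(\psi_\ga)/H$. Each component of this variety has the form $G'/H_1$, where $H_1=G_{\ga_1}^\circ$ and $\ga_1$ is a conjugate of $\ga$ under $Z_G(\psi_\ga)(E)$.

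In both cases we now have $g_1^{-1}\eta\in(G'/H_1)(K)$. Moreover the connected centralizer $L$ of the semisimple part $s$ of $\ga_1$ is a Levi subgroup of $G'$. In the Lie algebra case this is standard. In the group case the roots of $G'$ take values in $1+\fm$ on $s$. That group has only $p$-power torsion and $p$ is good, so the roots of $L$ form a rationally closed subsystem.

\emph{Step 2: an isotropic subvariety.} Choose a parabolic subgroup $LU$ of $G'$. Let $Q\subset L$ be the Jacobson--Morozov parabolic of the nilpotent or unipotent part of $\ga_1$, and put $P=QU$. Then $H_1\subset P$, and $D_{\ga_1}$ maps $\Lie P$ into its nilradical. By \eqref{eq:beta}, $\beta$ vanishes on $P\cdot\ga_1$.

Choose a Borel subgroup $\sB\subset\bbG'_k$ such that $\bar\ga$ lies in $\Lie\sB$, resp.\ in $\sB$. By properness, the image of $g_1^{-1}\eta$ in $G'/P$ extends to an $R$-point of the partial flag scheme of $\bbG'$. Its reduction lies in a $\sB$-orbit. By the Bruhat decomposition and Hensel's lemma, this $R$-point equals $g_2wP$, where $w\in\bbG'(\cO_E)$, $g_2\in\bbG'(R)$ and $\bar g_2\in\sB$. With $g=g_1g_2$ we obtain
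\[x=g\cdot b,\qquad g\in\bbG(R),\quad\bar g\in\sB,\quad b\in(wP\cdot\ga_1)(K).\]

\emph{Step 3: differentiation.} A vector field $\partial$ on $\cX$ extends to an $\cO_E$-derivation of $R$. Let $v$ and $\xi$ be the derivatives of $x$ and $g$. Then $v=D_x\xi+n$, where $n$ is tangent to the isotropic subvariety $gwP\cdot\ga_1$. For a second vector field $\partial'$, formula \eqref{eq:beta} gives
\[\beta(v,v')=\langle\xi,v'\rangle-\langle\sigma_xn,\xi'\rangle.\]
The vectors $\xi,\xi'$ are integral and reduce into $\Lie\sB$. The vectors $v,v'$ are integral and reduce to $0$. So $n$ is integral, and $\bar n=-D_{\bar\ga}\bar\xi$ lies in the Lie algebra of the unipotent radical of $\sB$. That Lie algebra is stable under $\sigma_{\bar\ga}$ and orthogonal to $\Lie\sB$. Hence both terms reduce to $0$.

The function $\beta(\partial,\partial')$ on $\cX_F$ therefore has positive valuation along the special fiber. It is defined over $F$, so it is divisible by $\varpi$.
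\end{proof}

\subsection{The upper bound}\label{sec:upper}
\begin{lem}\label{lem:classes}
The conjugates of $\ga$ in $\iw$, resp.\ $\bI\tau$, map to finitely many $\sA$-conjugacy classes in $\iw/\iw^+$, resp.\ $\bI\tau/\bI^+$. Each of these classes has dimension $\df(\ga)$.
\end{lem}
\begin{proof}
Fix a faithful representation of the Iwahori group scheme. The eigenvalues of an element of $\iw$ or $\bI$ leave finitely many choices for its image in $\Lie\sA$ or $\sA$. This settles the Lie algebra case.

In the group case choose $N\ge1$ and a central $c\in G(F)$ with $c\tau^N\in\bI$. If $x\equiv a\tau$ mod $\bI^+$, apply the same remark to $cx^N$. It shows that $(1+\tau+\dots+\tau^{N-1})a$ lies in a finite set. The kernel of this norm map contains $(1-\tau)\sA$ with finite index.
\end{proof}

Let $Z\subset Y_\ga$ be quasi-compact and constructible, and put $A=\phi(\widehat Z)$. On suitable charts, the map from $A$ to $\iw/\iw^+$ or $\bI\tau/\bI^+$ is given by a morphism on the special fiber. By Lemma \ref{lem:classes}, one of its fibers $A'$ satisfies $\dim A\le\dim A'+\df(\ga)$.

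Cover $A'$ by charts $\cX$ such that $x(\cX(\cO))$ lies in a single coset of $\iw^+$ or $\bI^+$. Let $y$ be the barycenter of the alcove of $\bI$. Elements of $\widetilde\bI$ fix $y$, so they are integral at $y$ up to the center of $G(\Fb)$. Thus Proposition \ref{prop:isotropy} applies.

Let $a\in\cX(\cO)$, and put $\Lambda=T_a\cX$ and $\Lambda'=\Lambda+D_{x(a)}\iw$. We have $\Lambda\subset\iw^+$ and $\beta(\Lambda,\Lambda)\subset\varpi\cO$. By \eqref{eq:beta} and \eqref{eq:dual} it follows that $\beta(\Lambda',\Lambda)\subset\varpi\cO$. Also $\Lambda'/\Lambda$ surjects onto $(1-\tau)\Lie\sA$, so its length is at least $\df(\ga)$ by \eqref{eq:def}. Then \eqref{eq:lattice} gives
\[\dim\cX(\cO)=\dim\Lambda\le-\tfrac12(d+\df(\ga)).\]
Together with \eqref{eq:I} we get
\[\delta(Z)\le\df(\ga)-\tfrac12(d+\df(\ga))-\tfrac12(r-\dim G)=\delta_\ga.\]
In the Lie algebra case no condition on $p$ was used, so the inequality of Theorem \ref{thm:bad} is proved as well.

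\subsection{The lower bound}
Let $y$ be given by Proposition \ref{prop:pureLie} with $c=1$, or by Proposition \ref{prop:puregroup}. After conjugation, $\bI\subset\bP_y$. Then $\ga$ lies in $\fp_y$, resp.\ normalizes $\bP_y$. Let $Z=Y_\ga\cap\bP_y/\bI$. This is the Springer fiber of the element of $\Lie\sL_y$, resp.\ the automorphism of $\sL_y$, induced by $\ga$. Let $j$ be the dimension of its centralizer in $\sL_y$. The formula of Steinberg and Spaltenstein gives
\[\dim Z=\tfrac12\bigl(j-(r-\df(\ga))\bigr).\]
See \cite{St}, \cite[II.10]{Spa} and \cite[\S10]{Ja}. Only the formula for connected groups is needed here. For $\mathrm{GL}_n$ the automorphism permutes general linear factors, with inner return maps. Otherwise its unipotent part is inner, and one passes to the connected centralizer of its semisimple part, which has rank $r-\df(\ga)$.

Put $\fh_0=\fh\cap\fp_y$ and $\fh_+=\fh\cap\fp_y^+$. Purity means that $D_\ga$ has torsion-free cokernel on $\fG_y$. So $D_\ga:\fg/\fh\to D_\ga\fg=\fh^\perp$ is an isometry for $|\cdot|_y$, over $\Fb$ and hence over $F$. This has two consequences.

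First, $\beta$ pairs $\fp_y/\fh_0$ perfectly with $\fp_y^+/\fh_+$ into $\varpi\cO$. Applying \eqref{eq:lattice} to $\fg$ and to $\fg/\fh$ and subtracting, we get $\dim\fh_0+\dim\fh_+=-\dim H$. Second, $\fh_0/\fh_+$ is the whole kernel of $D_\ga$ on $\Lie\sL_y$, so its dimension is at least $j$. Hence
\[\dim\fh_+\le-\tfrac12(\dim H+j).\]

Take the closure of $H$ in the smooth model of $\bP_y^+$, and let $\mathcal H$ be its group smoothening \cite[\S7.1]{BLR}. Then $\mathcal H(\cO)=H(F)\cap\bP_y^+$ and $\Lie\mathcal H\subset\fh_+$. The image of $H(F)\cap\bP_y$ in $\sL_y$ has dimension at most $j$. Therefore
\[\dim(H(F)\cap\bP_y)\le j+\dim\fh_+\le\tfrac12(j-\dim H).\]
Every $T_z$ with $z\in Z$ lies in $H(F)\cap\bP_y$. By \eqref{eq:transp},
\[\delta(Z)\ge\tfrac12(j-r+\df(\ga))-\tfrac12(j-\dim H)=\delta_\ga.\]
This proves Theorem \ref{thm:main}(1).

\subsection{Bad residue characteristic}
We finish the proof of Theorem \ref{thm:bad}. The existence of a perfect form excludes the case where $p$ is the ratio of the squared root lengths. So $G$ has type $\mathrm D_n$, $\mathrm G_2$, $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$. Let $C$ be, respectively, the nilpotent orbit
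\[(2n-5,3,1,1),\quad\mathrm G_2(a_1),\quad\mathrm F_4(a_3),\quad\mathrm D_4(a_1),\quad\mathrm E_7(a_5),\quad\mathrm E_8(a_7).\]
Each is even, and its component group in $G_{\rm ad}$ is a symmetric group $S_m$ with $p\le m\le5$ \cite[\S\S6.1, 8.4]{CM}.

All automorphisms of $S_m$ are inner. So by \cite[III.2.4]{Se}, the $G_{\rm ad}(F)$-classes in $C(F)$ correspond to $H^1(F,S_m)$, that is, to \'etale algebras of degree $m$. The group $F^\times/F^{\times p}$ is infinite, since the elements $1+\varpi[c]$, $c\in k$, have distinct classes. Hence $F$ has infinitely many extensions of degree $p$, and $C(F)$ contains infinitely many $G(F)$-classes.

Since $C$ is even, it is open in $T^*(G/P)$ for its Jacobson--Morozov parabolic $P$, and $\pm\beta$ is the canonical symplectic form. Take split $\cO$-models with $\bI\subset G(\cO)$, and let $\cX=T^*(G/P)$ over $\cO$. The form is perfect on $\cX$, so $\dim\cX(\cO)=0$.

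Let $A\subset\cX(F)$ be the preimage of $\iw$ under the moment map. By properness $A\subset\cX(\cO)$. It is the preimage of the union of the conormal bundles of the Schubert cells in $\cX_k$. So $A$ is a cylinder of dimension $-d/2$, with the same finite number $N$ of irreducible components at every level. It therefore contains at most $N$ disjoint cylinders of dimension $-d/2$.

Suppose that $\ga\in C(F)$ satisfies $\dim_HY_\ga=\delta_\ga$. By \eqref{eq:I}, some $\phi(\widehat Z)$ has dimension $-d/2$. Its image under the \'etale map $V\to C$ is a cylinder of the same dimension in $A\cap G(F)\cdot\ga$. So equality holds for at most $N$ classes in $C(F)$. \qed

\section{Equi-dimensionality}\label{sec:equi}
In \S\S\ref{sec:adm}--\ref{sec:chain} the element $\ga$ is semisimple. Then $H$ is reductive and $V$ is affine.

\subsection{Centralizer action}\label{sec:adm}
Call $Z\subset Y_\ga$ \emph{admissible} if it is closed, irreducible, quasi-compact and $\bI_H$-stable. For such $Z$, a perfect $k$-algebra $R$ and $g\in LG(R)$, put
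\[W_Z(g)=\{h\in\bI_H\backslash LH\mid hg\in\widehat Z\}.\]
This is closed and quasi-compact in the affine flag variety of $H$ over $R$, hence perfectly proper. So $H(F)Z$ is closed, and $\dim W_Z$ is upper semicontinuous on $Z$. Let $w(Z)$ be its generic value. Applying \eqref{eq:transp} to $Z$ and to small open subsets gives
\begin{equation}\label{eq:adm}
\delta(U)=\delta(Z)=\dim Z-w(Z)-\dim\bI_H\quad\text{for every nonempty open }U\subset Z.
\end{equation}
Let $Z_1\subset Z$ be admissible with $Z\not\subset H(F)Z_1$. Then $Z\cap H(F)Z_1$ is a proper closed subset with the same sets $T_z$ as $Z$. By \eqref{eq:transp},
\begin{equation}\label{eq:strict}
\delta(Z_1)\le\delta(Z)-1.
\end{equation}

\subsection{A principal ideal theorem}
Some components of a divisor in $Z$ may be contracted in the quotient by $LH$. We show that enough of them are not. Since $LG$ is ind-affine, we can write $\widehat Z=\Spec B$. Let $A\subset B$ be the ring of functions pulled back from $LV$ by $\phi$, so that $\Spec A$ is closed in $LV$.

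\begin{prop}\label{prop:krull}
Let $Z$ be admissible. Let $Z_f\subsetneq Z$ be a closed subset whose preimage in $\widehat Z$ is the zero set of some $f\in A$, and let $z\in Z_f(k)$. Then $Z_f$ has an irreducible component $Z_1$ with $z\in H(F)Z_1$ and $\delta(Z_1)\ge\delta(Z)-1$.
\end{prop}
\begin{proof}
Put $K=\Frac A$, and let $\widetilde A$, $\widetilde B$ be the normalizations of $A$, $B$. The components of $Z_f$ are admissible, of dimension $\dim Z-1$.

\emph{Step 1: lifting valuations.} Let $R\supset A$ be a valuation ring of $K$. We claim that $\Spec R\to\Spec A$ lifts to a point $g\in\widehat Z(R')$, for some extension of valuation rings $R\subset R'$.

By a theorem of Ansch\"utz \cite{An}, torsors under a reductive $F$-group over $W_\cO(R)[1/p]$ are trivial $v$-locally on $R$. So our point of $LV(R)$ lifts to some $g'\in LG(R')$. We may assume that $K'=\Frac R'$ is algebraically closed and contains $\Frac B$ as an extension of $K$. The generic point of $\widehat Z$ is then $hg'$ for some $h\in LH(K')$. As $\bI_H\backslash LH$ is ind-proper, $h=ih'$ with $i\in\bI_H(K')$ and $h'\in LH(R')$. Since $\widehat Z$ is closed and $\bI_H$-stable, $g=h'g'$ lies in $\widehat Z(R')$.

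It follows that $\widehat Z\to\Spec A$ is surjective. It also follows that an element of $K$ integral over $B$ lies in every such $R$. Thus $\widetilde A=\widetilde B\cap K$.

\emph{Step 2: choice of the component.} The affine scheme $\widehat Z$ is the limit of its quotients by the congruence subgroups of $\bI$. These quotients are eventually affine, and the transition maps are then trivial torsors under perfect vector groups. So $B$ is the perfection of a polynomial ring in countably many variables over a finitely generated domain. Hence $\widetilde B$ is the perfection of a Krull domain $B_0$, and $\widetilde A$ is the perfection of the Krull domain $B_0\cap K$.

Lift $z$ to $g_0\in\widehat Z(k)$. Choose a prime of $\widetilde A$ above $\phi(g_0)$, and inside it a prime $\fq$ minimal over $f$. By \cite[\S12]{Ma}, $\fq$ has height one, and the valuation ring $R=\widetilde A_\fq$ equals $\widetilde B_{\mathfrak Q}\cap K$ for a height one prime $\mathfrak Q$ of $\widetilde B$.

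The prime $\mathfrak Q$ contains $f$, so it lies over the generic point of $\widehat Z_1$ for a component $Z_1$ of $Z_f$. The analogue of $A$ for $Z_1$ is $A_1=A/(\fq\cap A)$, and $\phi(g_0)\in\Spec A_1$. The surjectivity in Step 1, applied to $Z_1$, gives $W_{Z_1}(g_0)\ne\varnothing$. So $z\in H(F)Z_1$.

\emph{Step 3: dimension of the fibers.} By \eqref{eq:adm} it remains to show that $w(Z_1)\le w(Z)$. Take $R'$ and $g$ as in Step 1 for this $R$, and let $\kappa'$ be the residue field of $R'$. Then $\Spec(B\otimes_AR')$ is an $\bI_H$-torsor over $W_Z(g)$. Let $W'\subset W_Z(g)$ be the closure of the generic fiber. Its closed fiber has dimension at most $w(Z)$.

The ring $\widetilde B_{\mathfrak Q}\otimes_RR'$ is flat over $R'$, so its spectrum maps into $W'$. It has the nonzero quotient $\kappa(\mathfrak Q)\otimes_{\kappa(\fq)}\kappa'$. As $\widetilde A$ is integral over $A$, the extension of perfect fields $\kappa(\fq)/\Frac A_1$ is algebraic. Therefore the map
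\[\Spec\bigl(\kappa(\mathfrak Q)\otimes_{\kappa(\fq)}\kappa'\bigr)\to\widehat Z_1\times_{\Spec A_1}\Spec\kappa'\]
is flat, and its image contains a generic point of the target. So the closed fiber of $W'$ contains an irreducible component of $W_{Z_1}(g_{\kappa'})$. Since $\widehat Z_1$ is irreducible, these components are conjugate under $\operatorname{Aut}(\kappa'/A_1)$. They all have dimension $w(Z_1)$, and we are done.
\end{proof}

\subsection{Chains of projective lines}\label{sec:chain}
We prove Theorem \ref{thm:main}(2). Let $Y^{\rm top}$ be the union of the admissible $Z$ with $\delta(Z)=\delta_\ga$. If $Z\subset Y_\ga$ is irreducible and quasi-compact, the closure of $\bI_HZ$ is admissible. So by part (1), $Y^{\rm top}$ is nonempty and stable under $H(F)$. It is also stable under right translation by $\widetilde\bI$, so it meets every connected component of $\Fl_\bI$. By \eqref{eq:adm}, it suffices to prove that $Y^{\rm top}=Y_\ga$.

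Let $z\in Y^{\rm top}$ and $z'\in Y_\ga$ be distinct points of the same component of $\Fl_\bI$. Their relative position is a $\tau$-fixed element of the affine Weyl group. It is therefore a length-additive product of longest elements $w_J$, where each $J$ is a $\tau$-orbit of simple reflections generating a finite group. The corresponding gallery from $z$ to $z'$ lies in $Y_\ga$. In the group case this follows from its uniqueness. In the Lie algebra case, each Iwahori algebra along it contains the intersection of the two extreme ones. So we may assume that $z$ and $z'$ lie in one fiber of $\pi:Y_\ga\to\Fl_{\bP_J}$.

The element $\tau$ permutes cyclically the $m$ simple factors of the adjoint group of $\bP_J/\bP_J^+$. Let $\sL$ be one of them, with Borel subgroup $\sB$ coming from $\bI$ and unipotent radical $\mathsf U\subset\sB$. Either $\sL=\mathrm{PGL}_2$, or $\sL=\mathrm{PGL}_3$ and $\tau^m$ is outer. The latter does not occur for $\mathrm{GL}_n$, so it forces $p\neq2$.

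For $g\bI\in Y_\ga$ and $x=g^{-1}\cdot\ga$, let $\theta(x)$ be the image of $x$ in $\Lie\sB$, resp.\ the automorphism of $(\sL,\sB)$ induced by $x^m$. The fiber of $\pi$ through $g\bI$ is the fixed locus of $\theta(x)$ on $\sL/\sB$. By Lemma \ref{lem:classes}, the $\sB$-conjugacy class of the semisimple part of $\theta(x)$ is locally constant on $Y_\ga$. Let $s$ represent its value at $z$. The group $\mathsf U^s$ is trivial or one-dimensional.

Suppose $\mathsf U^s$ is trivial. On the open and closed locus where this happens, every fiber of $\pi$ consists of two opposite Borel subgroups. Exchanging them is an algebraic involution commuting with $H(F)$. It preserves $\delta$ by \eqref{eq:adm}, so $z'\in Y^{\rm top}$.

Suppose $\dim\mathsf U^s=1$. Then the fiber is a projective line if $\theta(x)$ is semisimple, and a point otherwise. The elements $\theta$ whose semisimple part is $\sB$-conjugate to $s$ form a product of a torus and an affine space. In it the semisimple elements form a divisor, which has an equation $f$. Composing with $\theta$, we regard $f$ as a function of $x$. It vanishes at $z$, since $z'\ne z$.

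Choose an admissible $Z\ni z$ with $\delta(Z)=\delta_\ga$. If $f$ vanishes on $\widehat Z$, put $Z_1=Z$. Otherwise take $Z_1$ from Proposition \ref{prop:krull}. After translating $z$ and $z'$ by an element of $H(F)$, we have $z\in Z_1$.

The set $Z_2=\pi^{-1}\pi(Z_1)$ is proper over $\pi(Z_1)$ with projective lines as fibers. So it is admissible, and it contains $z'$. If $Z_2\subset H(F)Z_1$, then $z'\in H(F)Z\subset Y^{\rm top}$. Otherwise \eqref{eq:strict} gives $\delta(Z_2)\ge\delta(Z_1)+1\ge\delta_\ga$, and again $z'\in Y^{\rm top}$. This proves (2).

\subsection{Finishing the proof of the main theorem}
Let $\ga$ be arbitrary again. Let $Z\subset X_{\bP,\ga}$ be a quasi-compact constructible subset over which the fibers of $Y_\ga$ have constant dimension $b$. Let $Z'\subset Y_\ga$ be its preimage. The action map $\bP\times\phi(\widehat{Z'})\to\phi(\widehat Z)$ is surjective, with fibers of dimension $\dim\bI+b$. By Lemma \ref{lem:fubini},
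\[\delta(Z')=\delta(Z)+b.\]
Stratifying by $b$ and using (1), we get the inequality in (3). The locus where $b=b_\bP(\ga)$ is open and nonempty. For semisimple $\ga$, applying (2) to its preimage gives equality. \qed

\end{document}
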